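\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sbb}{\mathsf{b}}

\begin{document}
\title[Supercritical fractional heat equation]{Supercritical infinite time blow-up for the fractional heat equation and the failure of Giga--Kohn monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\begin{equation*}
u_t=-(-\Delta)^su+u^p\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ in }(\R^n\setminus\Omega)\times(0,\infty),
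\end{equation*}
where $s\in(0,1)$, $\Omega$ is a ball or another bounded domain of revolution, and $p=\frac{m+2s}{m-2s}$ with $m\in\{1,2\}$, $2s<m<n$. These exponents are Sobolev supercritical. We construct global solutions which blow up as $t\to+\infty$ on a prescribed sphere of dimension $n-m$, and we find their rates. For $s=1$, in contrast, global solutions of supercritical problems in convex domains are bounded. We deduce that for every $s\in(0,1)$ and $n\ge3$ there is an exponent for which the equation has no monotonicity formula of Giga--Kohn type.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, $s\in(0,1)$ and $p>1$. This paper is about positive solutions of
\begin{equation}\label{main}
\begin{cases}
u_t=-(-\Delta)^su+u^p&\text{in }\Omega\times(0,\infty),\\
u=0&\text{in }(\R^n\setminus\Omega)\times(0,\infty),\\
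u(\cdot,0)=u_0&\text{in }\R^n.
\end{cases}
\end{equation}
Solutions are understood in the mild sense and are bounded on compact time intervals. A solution \emph{blows up in infinite time} if it is global and unbounded. The flow decreases the energy
\[
E(u)=\frac12\|u\|_{H^s_0}^2-\frac1{p+1}\int_\Omega u^{p+1},\qquad \|u\|_{H^s_0}^2=\int_{\R^n}|(-\Delta)^{s/2}u|^2,
\]
where $H^s_0(\Omega)$ consists of the functions in $H^s(\R^n)$ that vanish outside $\Omega$. The Sobolev exponent is $p_S=\frac{n+2s}{n-2s}$.

When $s=1$ and $\Omega$ is convex, infinite time blow-up singles out the exponent $p_S$. For $p<p_S$ global solutions are bounded \cite{CL,G}. For $p=p_S$ there are unbounded ones, which concentrate at points \cite{GV,GKi,CDM,AD}. For $p>p_S$ global solutions are bounded again. See \cite{GV,Mi} for radial solutions, Chou, Du and Zheng \cite{CDZ} for the general case, and also \cite{BS,So}. The general case rests on the monotonicity formula of Giga and Kohn \cite{GK1,GK2,GK3}. To recall what that formula provides, consider the scale invariant quantity
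\[
\mathcal E(u;x_0,t_0,r)=r^{\frac{2s(p+1)}{p-1}-n-2s}\int_{t_0-2r^{2s}}^{t_0-r^{2s}}\int_{B_r(x_0)}u^{p+1}\,dx\,dt .
\]
The Giga--Kohn functional is monotone in the scale, it controls $\mathcal E$, and at scale one it is controlled by the energy norm. So for $s=1$ and every $p>1$, global solutions in a convex domain satisfy
\begin{equation}\label{GK}
\mathcal E(u;x_0,t_0,r)\le\omega\Big(\sup_{t\ge0}\big(\|u(t)\|_{H^s_0}+\|u(t)\|_{L^{p+1}}\big)\Big),\qquad x_0\in\Omega,\ t_0\ge1,\ r\le\tfrac12,
\end{equation}
with a function $\omega$ such that $\omega(0+)=0$. This inequality is the basis of the $\varepsilon$-regularity theory for supercritical exponents.

For $s<1$, $p=p_S$ and $n>4s$, Musso, Sire, Wei, Zheng and Zhou \cite{MSWZZ} constructed solutions of \eqref{main} that blow up in infinite time at finitely many points. They also pointed out that no monotone quantity of Giga--Kohn type was known for $\partial_t+(-\Delta)^s$. Deng, Sire, Wei and Wu \cite{DSWW} later found one for $s=\frac12$, $n\le4$ and a range of subcritical exponents. For the different operator $(\partial_t-\Delta)^s$ there is a Giga--Kohn formula, see \cite{Bu,SWWY}. One might therefore expect the classical picture to persist for \eqref{main}. We show that its supercritical part is false for every $s\in(0,1)$.

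Let $m\in\{1,2\}$ with $2s<m<n$, and set
\[
k=n-m,\qquad p=\frac{m+2s}{m-2s}>p_S .
\]
Write $x=(x',x'')\in\R^{k+1}\times\R^{m-1}$ and $z(x)=(z_1,z'')=(|x'|,x'')\in\R^m$. We call a set or a function \emph{invariant} if it is unchanged by rotations of $x'$. For $m=1$ this means radial. Assume that $\Omega$ is invariant, and let
\[
D=\{z(x):x\in\Omega,\ x'\ne0\},\qquad \Sigma_q=\{x:z(x)=q\}\quad(q\in D).
\]
Thus $\Sigma_q$ is a $k$-dimensional sphere of radius $q_1$, whose volume we denote by $|\Sigma_q|$. Transversally to $\Sigma_q$ our solutions look like the bubbles
\[
U_{\mu,\xi}(z)=\mu^{-\frac{m-2s}2}U_0\Big(\frac{z-\xi}\mu\Big),\qquad U_0(y)=\alpha_{m,s}(1+|y|^2)^{-\frac{m-2s}2},
\]
which solve $(-\Delta)^sU=U^p$ in $\R^m$. Put $A_0=\int_{\R^m}U_0^p$ and $A_1=\int_{\R^m}U_0^{p+1}$.

Let $\Gamma_d(x)=c_d|x|^{2s-d}$ be the fundamental solution of $(-\Delta)^s$ in $\R^d$ and let $G_\Omega$ be the Green's function of $\Omega$. With any $\mathbf e\in S^k$, define for $z,\zeta\in D$
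\begin{equation}\label{defG}
\begin{gathered}
G(z,\zeta)=(z_1\zeta_1)^{k/2}\int_{S^k}G_\Omega\big((z_1\mathbf e,z''),(\zeta_1\omega,\zeta'')\big)\,d\omega,\\
H(z,\zeta)=\Gamma_m(z-\zeta)-G(z,\zeta).
\end{gathered}
\end{equation}
By Lemma \ref{kernels}, $H$ is continuous across the diagonal, and \emph{$H(q,q)>0$ for all $q\in D$} unless $n=3$, $m=2$ and $s<\frac12$. In that case $H(q,q)>0$ still holds when $\Sigma_q$ is close to a circle in $\partial\Omega$. When $m<4s$ we also need the number $\nu=\nu(q)>0$ for which the corresponding regular part of $(-\Delta)^s-\nu$ vanishes at $(q,q)$, see \eqref{defnu}. We can now state the main theorem.

\begin{theorem}\label{t1}
Let $s\in(0,1)$, $m\in\{1,2\}$, $2s<m<n$ and $p=\frac{m+2s}{m-2s}$. Let $\Omega$ be invariant, let $q\in D$ satisfy $H(q,q)>0$, and let $\varepsilon>0$. There is an invariant $u_0\in C_c^\infty(\Omega)$, $u_0\ge0$, for which the solution of \eqref{main} is global and has the following properties.
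\begin{itemize}
\item[(i)] There are $\mu(t)\to0$ and $\xi(t)\to q$ such that, as $t\to+\infty$,
\[
\big\|u(\cdot,t)-U_{\mu(t),\xi(t)}(z(\cdot))\big\|_{L^{p+1}(\Omega)}\to0,\qquad \|u(t)\|_{L^\infty}\asymp\mu(t)^{-\frac{m-2s}2},
\]
and $u(\cdot,t)\to0$ uniformly outside every neighborhood of $\Sigma_q$.
\item[(ii)] With constants $c_{m,s}>0$ depending only on $m$ and $s$,
\begin{align*}
\mu(t)&=\big(c_{m,s}H(q,q)\,t\big)^{-\frac1{m-4s}}(1+o(1))&&\text{if }m>4s,\\
\log\mu(t)&=-\big(c_{m,s}H(q,q)\,t\big)^{\frac12}(1+o(1))&&\text{if }m=4s,\\
\log\mu(t)&=-\tfrac{2\nu(q)}{m-2s}\,t\,(1+o(1))&&\text{if }m<4s.
\end{align*}
\item[(iii)] For all $t\ge0$, both $\|u(t)\|_{H^s_0}^2$ and $\int_\Omega u(t)^{p+1}$ are within $\varepsilon$ of $A_1|\Sigma_q|$.
\end{itemize}
Moreover, let $\tilde u_0\ge0$ be invariant and sufficiently close to $u_0$ in $H^s_0\cap L^\infty$. Then for some $a$ with $|a-1|<\varepsilon$, the solution with datum $a\tilde u_0$ is global and satisfies {\rm(i)} with $q$ replaced by a point $\tilde q$, $|\tilde q-q|<\varepsilon$.
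\end{theorem}

The choice $m=2$, $p=\frac{1+s}{1-s}$ is available for all $s\in(0,1)$ and $n\ge3$. For instance, $u_t+(-\Delta)^{1/2}u=u^3$ has positive global solutions in the unit ball of $\R^3$ that blow up on a circle, with $\log\|u(t)\|_{L^\infty}\sim c\sqrt t$. For $s<\frac12$, the choice $m=1$ gives radial solutions in a ball that blow up on any given concentric sphere.

The sphere may be as small as we like. This has the following consequence.

\begin{theorem}\label{t2}
Let $s\in(0,1)$, $n\ge3$ and $\Omega=B_1$. Let $p=\frac{1+2s}{1-2s}$ if $s<\frac12$, and $p=\frac{1+s}{1-s}$ if $s\ge\frac12$. There are a constant $c_*>0$, points $x_j\to0$ and positive global solutions $u_j$ of \eqref{main} such that
\[
\sup_{t\ge0}\big(\|u_j(t)\|_{H^s_0}+\|u_j(t)\|_{L^{p+1}}\big)\to0\quad\text{as }j\to\infty,
\]
while $\lim_{r\to0}\lim_{t_0\to\infty}\mathcal E(u_j;x_j,t_0,r)=c_*$ for every $j$. In particular, \eqref{GK} fails.
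\end{theorem}

For these exponents, then, no functional has the three properties of the Giga--Kohn functional listed above \eqref{GK}. This remains true if the functional is used only far from the boundary, and if errors that are small with the energy norms are allowed. So the quantity asked for in \cite{MSWZZ} cannot exist for all $p$, as it does for $s=1$. We make no claim about other exponents.

The mechanism is simple. The energy of a tube of thickness $\mu$ around $\Sigma_\xi$ is nearly proportional to $|\Sigma_\xi|$, so a force of order one pushes the sphere to shrink. The friction that opposes this force is $\|\partial_\xi U_{\mu,\xi}\|_{L^2}^2\sim\mu^{2s-2}$, and hence
\[
|\dot\xi|\sim\mu^{2-2s}.
\]
For $s=1$ the speed does not depend on $\mu$. Concentration sets then move by mean curvature and spheres collapse in finite time, see \cite{WW,DMWZ}. Tubes at rest require special geometry, as in \cite{DMP,DMW}. For $s<1$ the sphere slows down as the tube gets thinner. If $H(q,q)>0$, the tube thins so quickly that $\int^\infty\mu^{2-2s}dt<\infty$, and the sphere comes to rest although the force on it never vanishes. Formally this requires $m<2s+2$, so we expect the same for $m=3$, $s>\frac12$. Our proof does not cover that case.

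In place of the gluing method of \cite{CDM,MSWZZ} we use energy estimates, which treat the three regimes together. Several ingredients are borrowed. Projected bubbles and their orthogonality conditions come from \cite{BC,R}. Modulation combined with energy estimates was used for the critical heat equation in \cite{CMR,KM}. The role of $\nu$ is the one found for $s=1$, $n=3$ in \cite{GKi,AD}. The final topological argument is of the type used in \cite{MZ}. The proof has four steps.

\smallskip
\noindent{\bf Step 1. The approximation.} In the variable $z$ the problem is critical, with a weight that has no critical points. We cut off the nonlinearity away from $\Sigma_q$ and expand the energy around a projected bubble (Section 2).

\smallskip
\noindent{\bf Step 2. Modulation.} We derive differential inequalities for the energy in excess of that of the sphere, for a corrected scale, and for the $L^2$ norm of the remainder. The bound $\mu^{2-2s}\le\mu^{m-2s}$, valid for $m\le2$, lets us treat the motion of the sphere as an error (Section 3).

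\smallskip
\noindent{\bf Step 3. A priori bounds.} Pointwise estimates remove the cut-off (Section 4). We then show that a solution can leave the vicinity of the bubbles only along the unstable direction (Section 5).

\smallskip
\noindent{\bf Step 4. Shooting.} A degree argument selects the initial amplitude and position (Section 6).

\section{Construction of the approximation}

\subsection{Setting up the problem}
Throughout,
\[
\gamma=m-2s\in(0,2-2s].
\]
Note that $m>4s$ is equivalent to $\gamma>2s$, and that $m<4s$ implies $\gamma<\frac m2\le1$.

We use the following facts about the Dirichlet fractional Laplacian in $\Omega$, see \cite{BG,CS,CKS}. Its heat kernel is positive and at most $Ct(t^{1/2s}+|x-y|)^{-n-2s}$. Its semigroup is contractive on $L^\infty$, with norm $O(e^{-\lambda_1t})$, where $\lambda_1>0$ is the first eigenvalue. We have $G_\Omega(x,y)=\Gamma_n(x-y)-H_\Omega(x,y)$, where $H_\Omega$ is symmetric and $H_\Omega(x,y)$ is the average of $\Gamma_n(\cdot-y)$ for a probability measure on $\R^n\setminus\Omega$ that depends on $x$. Finally, $G_\Omega(x,y)\le C\operatorname{dist}(x,\partial\Omega)^s|x-y|^{s-n}$.

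Up to a constant factor, the map $u\mapsto v=z_1^{k/2}u$ is an isometry from the invariant functions in $L^2(\Omega)$ onto $L^2(D)$. It turns the Dirichlet fractional Laplacian into a self-adjoint operator $\A$ with compact resolvent and first eigenvalue $\lambda_1$. The kernel of $\A^{-1}$ is the function $G$ in \eqref{defG}. Let $P_t$ be the kernel of $e^{-t\A}$. We write $|\cdot|_r$ for the norm of $L^r(D)$ and $\la\cdot,\cdot\ra$ for the scalar product of $L^2(D)$.

\begin{lemma}\label{kernels}
Let $K\subset D$ be a closed ball.
\begin{itemize}
\item[(a)] On $D\times D$ we have $0\le G\lesssim|z-\zeta|^{-\gamma}$ and $0\le P_t\lesssim t(t^{1/2s}+|z-\zeta|)^{-m-2s}$. On $D\times K$ we have $G\lesssim z_1^{k/2}|z-\zeta|^{-\gamma}$.
\item[(b)] The map $\zeta\mapsto H(\cdot,\zeta)$ is continuous from $K$ into the bounded continuous functions on $D$. It is Lipschitz if $\gamma\le1$.
\item[(c)] If $k\ge2$ or $\gamma\le1$, then $H(q,q)>0$ for all $q\in D$. In all cases $H(q,q)\to+\infty$ as $q$ tends to a point of $\partial D\cap\{z_1>0\}$.
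\end{itemize}
\end{lemma}

\begin{proof}
For $x=(z_1\mathbf e,z'')$, $y=(\zeta_1\omega,\zeta'')$ and $R=(z_1\zeta_1)^{1/2}$ we have
\[
|x-y|^2=|z-\zeta|^2+R^2|\mathbf e-\omega|^2 .
\]
The set $\{\omega:|\mathbf e-\omega|<\tau\}$ has measure $O(\tau^k)$. Hence $R^k\int_{S^k}g(R|\mathbf e-\omega|)\,d\omega\lesssim\int_{\R^k}g(|w|)\,dw$ for nonincreasing $g\ge0$, which gives the first two bounds in (a). The third follows from the first when $z_1\ge c$, where $c=\frac12\min_K\zeta_1$. When $z_1\le c$, the point $z$ is away from $K$, and both the third bound and (b) are clear from \eqref{defG}.

The image of $d\omega$ under $\omega\mapsto\tau=|\mathbf e-\omega|$ is $|S^{k-1}|\tau^{k-1}\varpi(\tau)\,d\tau$, where
\[
\varpi(\tau)=(1-\tau^2/4)^{\frac{k-2}2}\mathbf 1_{\{\tau<2\}}.
\]
Since $\int_{\R^k}\Gamma_n(z,w)\,dw=\Gamma_m(z)$, we obtain
\begin{equation}\label{Hformula}
\begin{gathered}
H(z,\zeta)=R^{-\gamma}J\Big(\frac{|z-\zeta|}R\Big)+R^k\int_{S^k}H_\Omega(x,y)\,d\omega,\\
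J(d)=c_n|S^{k-1}|\int_0^\infty\frac{\tau^{k-1}(1-\varpi(\tau))}{(d^2+\tau^2)^{\frac{k+\gamma}2}}\,d\tau .
\end{gathered}
\end{equation}
We have $1-\varpi=O(\tau^2)$ near $0$ and $\gamma<2$. So $J$ is continuous on $[0,\infty)$, and $|J'(d)|\lesssim d^{1-\gamma}$ for bounded $d$. For $\zeta\in K$, the function $H_\Omega$ is bounded and Lipschitz in $y$, uniformly in $x$. This proves (b).

The last term in the formula for $H$ is positive. If $k\ge2$, then $\varpi\le1$ and $J(0)>0$. If $k=1$, then $J(0)$ is a positive multiple of
\[
\frac1\gamma-\int_0^1\tau^{-1-\gamma}\big((1-\tau^2)^{-1/2}-1\big)\,d\tau ,
\]
which decreases in $\gamma$ and vanishes at $\gamma=1$. Finally, as $\Sigma_q$ approaches a sphere in $\partial\Omega$, we have $H_\Omega(x,y)-\Gamma_n(x-y)\to0$ for $\omega\ne\mathbf e$. Since $n-2s>k$, Fatou's lemma shows that $\int_{S^k}H_\Omega\,d\omega\to\infty$.
\end{proof}

From now on $q$ is fixed with $H(q,q)>0$. Choose $r_0>0$ with $\overline B_{2r_0}(q)\subset D$ and put $K=\overline B_{r_0}(q)$.

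If $m\ge4s$, set $\nu=0$ and $H_\nu=H$. If $m<4s$, the functions $G_\zeta=G(\cdot,\zeta)$ are bounded in $L^2(D)$ and depend continuously on $\zeta\in D$. For $0\le\nu<\lambda_1$ the kernel of $(\A-\nu)^{-1}$ is then $\Gamma_m-H_\nu$, where
\begin{equation}\label{defnu}
H_\nu(z,\zeta)=H(z,\zeta)-\nu\big\la(1-\nu\A^{-1})^{-1}G_z,G_\zeta\big\ra .
\end{equation}
The function $G_q$ is not orthogonal to the positive first eigenfunction. So by the spectral theorem $H_\nu(q,q)$ decreases strictly from $H(q,q)$ to $-\infty$ as $\nu$ runs through $[0,\lambda_1)$. We fix $\nu$ by the condition $H_\nu(q,q)=0$. In all cases $H_\nu$ has the continuity property in Lemma \ref{kernels}(b), and with $h=H_\nu(q,q)$,
\[
\nu=0,\ h>0\quad\text{if }m\ge4s,\qquad\qquad \nu>0,\ h=0\quad\text{if }m<4s .
\]

Let $X$ be the form domain of $\A$, with scalar product $(v,w)=\la(\A-\nu)v,w\ra$ and norm $\|\cdot\|$. This norm is equivalent to $\|z_1^{-k/2}v\|_{H^s_0}$. The embedding $X\subset L^2(D)$ is compact. By Lemma \ref{kernels}(a), the Hardy--Littlewood--Sobolev inequality and duality, $X\subset L^{p+1}(D)$.

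Near the axis $\{x'=0\}$ the problem remains supercritical. We therefore replace $u^p$ by $u_+^p$ where $z\in K$, and by $\min(u_+,1)^p$ elsewhere. For $v$ this gives
\begin{equation}\label{eqv}
v_t+\A v=f(z,v),\qquad f(z,v)=\begin{cases}z_1^{-k(p-1)/2}v_+^p,&z\in K,\\ z_1^{k/2}\min(z_1^{-k/2}v_+,1)^p,&z\notin K.\end{cases}
\end{equation}
Note that $0\le f\lesssim v_++v_+^p$. With $F=\int_0^vf$, the equation reads
\begin{equation}\label{grad}
v_t+\nu v=-I'(v),\qquad I(v)=\frac12\|v\|^2-\int_DF(z,v)\,dz .
\end{equation}
We always take invariant data $u_0=z_1^{-k/2}v_0\ge0$ in $H^s_0\cap L^\infty(\Omega)$. The nonlinearity is locally Lipschitz in $u$, so there is a unique solution $u\ge0$, which exists as long as it stays bounded. By the $L^2$ theory of self-adjoint parabolic equations, on compact intervals of existence $v\in C_tX\cap H^1_tL^2$ and $\frac d{dt}I(v)=-\la v_t+\nu v,v_t\ra$. On such intervals $v\in C_tX$ depends continuously on $u_0\in H_0^s\cap L^\infty$.

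\smallskip
\noindent{\it Convention.} Constants depend only on $n,m,s,\Omega,q,r_0$, unless we say otherwise. The symbol $o(1)$ denotes a quantity that tends to zero as $(\mu,\xi)\to(0,q)$, uniformly in all other variables.

\subsection{The projected bubble}
For $(\mu,\xi)$ close to $(0,q)$, write $U=U_{\mu,\xi}$ and
\[
\partial_0=\mu\partial_\mu,\qquad\partial_j=\mu\partial_{\xi_j}\quad(1\le j\le m),\qquad Z_j=\partial_jU\quad(0\le j\le m).
\]
All iterated derivatives of $U$ of this kind are $O(U)$. Define
\[
W=W_{\mu,\xi}=(\A-\nu)^{-1}(\mathbf 1_KU^p)\ge0,\qquad W_j=\partial_jW,\qquad \kappa=\xi_1^{k/2}.
\]
The approximate solution is $\kappa W$. We also set
\[
\theta=\theta(\mu,\xi)=|W_0|_2,\qquad\psi=W_0/\theta,\qquad\Pi w=w-\la w,\psi\ra\psi,\qquad\Phi_0=W_0-\tfrac\gamma2W .
\]

\begin{lemma}\label{bubble}
{\rm(a)} Uniformly in $D$,
\[
W=U-\mu^{\frac\gamma2}\big(A_0H_\nu(\cdot,q)+o(1)\big),\qquad W_0=Z_0-\tfrac\gamma2\mu^{\frac\gamma2}\big(A_0H_\nu(\cdot,q)+o(1)\big),
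\]
$W_j=Z_j+o(\mu^{\gamma/2})$ for $j\ge1$, and $W+|W_0|\lesssim z_1^{k/2}U$. The Gram matrix of $W,W_0,\dots,W_m$ in $X$ tends to a positive diagonal matrix, $\|W\|^2=A_1+o(1)$, and $\|\partial_iW_j\|\lesssim1$.

{\rm(b)} There is $A_2>0$, which depends only on $m,s$ when $m\ge4s$, such that
\[
\theta^2=(A_2+o(1))\begin{cases}\mu^{2s},&m>4s,\\ \mu^{2s}\log(1/\mu),&m=4s,\\ \mu^\gamma,&m<4s.\end{cases}
\]
In particular $\theta\gtrsim\mu^s+\mu^{\gamma/2}$, and $\mu^{\gamma/2}=o(\theta)$ if $m\ge4s$.

{\rm(c)} Let $\Phi$ be one of $\Phi_0$, $\partial_0\Phi_0$, $W_j$, $\partial_jW_0$ with $1\le j\le m$. Then
\[
|\Phi|_2\lesssim\mu^s,\qquad\la\Phi,\Pi w\ra=o(\mu^s)\|w\|\quad\text{for }w\in X .
\]
Consequently $|W|_2\lesssim\theta$, and for $0\le j\le m$,
\begin{equation}\label{dpsi}
|\partial_j\psi|_2\lesssim\mu^s/\theta,\qquad\la\partial_j\psi,w\ra=o(\mu^s/\theta)\|w\| .
\end{equation}

{\rm(d)} Define $\Theta=\int_0^\mu\theta(l,q)\frac{dl}l$ if $m\ge4s$, and $\Theta=\la W,\psi\ra$ if $m<4s$. Then $\Theta/\theta$ tends to a positive constant, and
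\[
\partial_j\Theta-\la W_j,\psi\ra=o(\mu^{s+\gamma/2}/\theta),\qquad0\le j\le m .
\]
\end{lemma}

\begin{proof}
(a) Let $g(z)=\mu^{\gamma/2-m}g_0(\frac{z-\xi}\mu)$ with a fixed $g_0=O(U_0^p)$. The function $U^p$ and its derivatives are of this form. Outside $K$ we have $|g|\lesssim\mu^{\gamma/2+2s}|z-\xi|^{-m-2s}$. So, uniformly in $D$,
\begin{equation}\label{rep}
(\A-\nu)^{-1}(\mathbf 1_Kg)=\Gamma_m*g-\int_KH_\nu(\cdot,\zeta)g(\zeta)\,d\zeta+O(\mu^{\gamma/2+2s}).
\end{equation}
The integral equals $\mu^{\gamma/2}(H_\nu(\cdot,q)\int g_0+o(1))$. Since $\Gamma_m*U^p=U$ and $\int U^p=A_0\mu^{\gamma/2}$, the three expansions follow. They give the limit of the Gram matrix, because $(W,w)=\int_KU^pw$ and $(W_j,w)=p\int_KU^{p-1}Z_jw$. The bound on $\|\partial_iW_j\|$ holds because $g$ is bounded in $L^{(p+1)/p}$.

By Lemma \ref{kernels}(a), $w=\A^{-1}(\mathbf 1_Kg)$ satisfies $|w|\lesssim z_1^{k/2}U$. This is the pointwise bound when $\nu=0$. If $\nu>0$, then $2\gamma<m$, and therefore $|\A^{-1}w|\lesssim z_1^{k/2}\mu^{\gamma/2}$. To see this, use the Cauchy--Schwarz inequality on $K$ and the bound $U\lesssim\mu^{\gamma/2}$ outside $K$. Now
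\[
(\A-\nu)^{-1}(\mathbf 1_Kg)=w+\nu\big(1+\nu(\A-\nu)^{-1}\big)\A^{-1}w .
\]
The operator $(\A-\nu)^{-1}$ is bounded on $z_1^{k/2}L^\infty$, and $\mu^{\gamma/2}\lesssim U$ in $D$. The pointwise bound follows.

(b) With $y=(z-\xi)/\mu$ we have $Z_0=\frac\gamma2\frac{|y|^2-1}{|y|^2+1}U$, so
\begin{equation}\label{Z0lim}
\mu^{-\gamma/2}Z_0\to\tfrac\gamma2\alpha_{m,s}|z-q|^{-\gamma}\quad\text{in }L^r(D)\text{ for }1\le r<m/\gamma .
\end{equation}
If $m\ge4s$, then $\theta=|Z_0|_2+O(\mu^{\gamma/2})$, and the claim is a direct computation. In this case $|\psi|_1\lesssim\mu^{\gamma/2}/\theta\to0$, so $\psi$ tends weakly to $0$ in $L^2$. If $m<4s$, then by (a) and \eqref{Z0lim} the function $\mu^{-\gamma/2}W_0$ converges in $L^2$ to a nonzero limit. In this case $\psi$ converges strongly.

(c) Each $\Phi$ is of the form \eqref{rep}, with $\int g_0=0$. The function $\Gamma_m*g$ is the corresponding derivative of $U$, and inspection gives $|\Gamma_m*g_0|\lesssim(1+|y|)^{-\gamma-1}\in L^2(\R^m)$. Thus $\mu^{-s}\Gamma_m*g=\mu^{-m/2}(\Gamma_m*g_0)(y)$ is bounded in $L^2$ and tends weakly to $0$.

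We claim that the same holds for $\mu^{-s}\Phi$. If $m\ge4s$, the other terms in \eqref{rep} are $o(\mu^{\gamma/2})=o(\mu^s)$. If $m<4s$, we first use \eqref{rep} with $\nu$ replaced by $0$. Since $H$ is Lipschitz in $\zeta$,
\[
\Big|\int_KH(\cdot,\zeta)g\,d\zeta\Big|\lesssim\int_K|\zeta-\xi|^s|g|+\Big|\int_Kg\Big|\lesssim\mu^{\gamma/2+s}.
\]
We then apply the bounded operator $(1-\nu\A^{-1})^{-1}$. This proves the claim.

By compactness of $X\subset L^2$, it follows that $\la\Phi,w\ra=o(\mu^s)\|w\|$. We also have $\la\Phi,\psi\ra\la\psi,w\ra=o(\mu^s)\|w\|$, because $\psi$ either tends weakly to $0$ or converges strongly. For \eqref{dpsi}, note that $\partial_j\psi=\theta^{-1}\Pi\partial_jW_0$ and $\Pi\partial_0W_0=\Pi\partial_0\Phi_0$.

(d) Let $m<4s$, so that $s>\gamma/2$. Then $\Theta=\frac2\gamma(\theta-\la\Phi_0,\psi\ra)=(\frac2\gamma+o(1))\theta$. Since $\partial_j\psi$ is orthogonal to $W_0$,
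\[
\partial_j\Theta-\la W_j,\psi\ra=\la W,\partial_j\psi\ra=-\tfrac2\gamma\la\Phi_0,\partial_j\psi\ra=O(\mu^{2s}/\theta),
\]
which suffices.

Let $m\ge4s$. Then $\Theta=(\frac1s+o(1))\theta$ by (b). As $\mu^\gamma\le\mu^{s+\gamma/2}$, it is enough to show that
\[
\theta(\mu,\xi)^2-\theta(\mu,q)^2=o(\mu^\gamma),\qquad\la W_j,W_0\ra=o(\mu^\gamma)\quad(j\ge1).
\]
By (a) and \eqref{Z0lim} with $r=1$, we have $\theta^2=\int_{B_{r_0}(\xi)}Z_0^2+(c+o(1))\mu^\gamma$ for a constant $c$, and the integral does not depend on $\xi$. This gives the first estimate. For the second, use (a), the bounds $|Z_j|_1=o(\mu^{\gamma/2})$ and $|W_0|_1\lesssim\mu^{\gamma/2}$, and the fact that $\la Z_j,Z_0\ra=O(\mu^{\gamma+1})$ by oddness.
\end{proof}

\subsection{Estimating the error}
Let
\[
Q(\phi,w)=(\phi,w)-p\int_KU^{p-1}\phi w,\qquad Q(\phi)=Q(\phi,\phi),
\]
and define the constants $h_0=\frac\gamma2q_1^{k/2}A_0^2h$ and $h_1=\frac12q_1^kA_0^2h$.

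\begin{lemma}\label{static}
Let $v=\kappa W+\phi$ with $\|\phi\|\le\mu^{\gamma/2}$. Then
\begin{align}
I'(v)w&=Q(\phi,w)+o(\mu^{\gamma/2})\|w\|\qquad\text{for all }w\in X,\label{s1}\\
I'(v)W_0&=h_0\mu^\gamma+O(\|\phi\|^2)+o(\mu^\gamma),\label{s2}\\
I(v)&=\tfrac smA_1\xi_1^k+h_1\mu^\gamma+\tfrac12Q(\phi)+o(\mu^\gamma).\label{s3}
\end{align}
If in addition $(\phi,W_j)=0$ for $0\le j\le m$, then with $b=(\phi,W)$,
\begin{equation}\label{coer}
Q(\phi)\ge c\|\phi\|^2-Cb^2,\qquad Q(\phi,\Phi_0)=2s\,b+O(\mu^\gamma).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Contribution of $D\setminus K$.} Let $\Omega'=\{x\in\Omega:z(x)\notin K\}$. By Lemma \ref{bubble}(a) and the Sobolev inequality in $\R^n$, both $u=z_1^{-k/2}v$ and $z_1^{-k/2}W_0$ are $O(\mu^{\gamma/2})$ in $L^{p_S+1}(\Omega')$. Also $\min(u_+,1)^p\le|u|^{p_S}$. So the integrals of $fw$, $fW_0$ and $F$ over $D\setminus K$ are $o(\mu^{\gamma/2})\|w\|$, $o(\mu^\gamma)$ and $o(\mu^\gamma)$, respectively.

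\emph{Expansion in $K$.} Put
\[
\chi=v/\kappa-U=(W-U)+\phi/\kappa,\qquad\rho=(\xi_1/z_1)^{k(p-1)/2}-1=O(|z-\xi|).
\]
Then $\|\chi\|_{L^{p+1}(K)}\lesssim\mu^{\gamma/2}$, and in $K$,
\begin{equation}\label{fexp}
f(z,v)=\kappa(1+\rho)\big(U^p+pU^{p-1}\chi+\mathcal N\big).
\end{equation}
Here $|\mathcal N|\lesssim\min(|\chi|^p,U^{p-2}\chi^2)$ if $p\le2$, and $|\mathcal N|\lesssim|\chi|^p+U^{p-2}\chi^2$ if $p>2$. We use that $\int_KU^r=o(1)$ for $0<r<p+1$, and that $\int|y|^\beta U_0^{p+1}<\infty$ for $\beta<m$. Bounding $|\rho|$ by $C|z-\xi|^\beta$ with $\frac\gamma2<\beta<\min(1,\frac{m+2s}2)$, we find that
\begin{equation}\label{small}
\rho U^p,\quad U^{p-1}(W-U),\quad\rho U^{p-1}\chi,\quad\mathcal N\qquad\text{are }o(\mu^{\gamma/2})\text{ in }L^{\frac{p+1}p}(K).
\end{equation}
Furthermore,
\begin{equation}\label{odd}
\int_K\rho U^{p+1},\quad\int_K\rho U^pZ_0,\quad\int_KU^pZ_0,\quad\int_KU^{p+1}-A_1\qquad\text{are }o(\mu^\gamma).
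\end{equation}
Indeed, the region $|z-\xi|>r_0/2$ contributes $O(\mu^m)$, and $\int_{\R^m}U^pZ_0=0$. The linear part of $\rho$ is odd about $\xi$, and the rest is $O(|z-\xi|^\beta)$ for any $\beta\in(\gamma,m)$.

Since $(v,w)=(\phi,w)+\kappa\int_KU^pw$, \eqref{s1} follows from \eqref{fexp} and \eqref{small}.

For \eqref{s2}, write $(v,W_0)=\kappa p\int_K(U+\chi)U^{p-1}Z_0$ and subtract $\int_KfZ_0$. The terms $\kappa p\int_KU^{p-1}Z_0\chi$ cancel. By \eqref{small} and \eqref{odd}, what remains is
\[
o(\mu^\gamma)+O\Big(\int_KU|\mathcal N|\Big)=o(\mu^\gamma)+O(\|\phi\|^2).
\]
By Lemma \ref{bubble}(a), the last contribution is
\[
-\int_Kf\,(W_0-Z_0)=-\kappa\int_KU^p(W_0-Z_0)+o(\mu^\gamma)=h_0\mu^\gamma+o(\mu^\gamma).
\]

If $\phi=0$, then $\chi=O(\mu^{\gamma/2})$ uniformly, and \eqref{small} and \eqref{odd} give
\begin{align*}
\kappa^{-2}I(\kappa W)&=\frac12\int_KU^p(U+\chi)-\frac1{p+1}\int_K(1+\rho)(U+\chi)^{p+1}+o(\mu^\gamma)\\
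&=\frac smA_1-\frac12\int_KU^p\chi+o(\mu^\gamma)=\frac smA_1+\frac12A_0^2h\mu^\gamma+o(\mu^\gamma).
\end{align*}
Integrating \eqref{s1} along the segment from $\kappa W$ to $v$ yields \eqref{s3}.

\emph{Coercivity.} We use the nondegeneracy of the bubble in the following form, see \cite{DDS,CFW}. By stereographic projection, the compact operator $w\mapsto\Gamma_m*(U^{p-1}w)$ on $L^2(\R^m,U^{p-1}dz)$ has the eigenvalues
\[
e_l=\frac{\Gamma(l+\frac m2-s)\,\Gamma(\frac m2+s)}{\Gamma(l+\frac m2+s)\,\Gamma(\frac m2-s)},\qquad l=0,1,2,\dots,
\]
where $\Gamma$ is Euler's function. The eigenspace of $e_0=1$ is spanned by $U$, and that of $e_1=1/p$ by $Z_0,\dots,Z_m$.

Let $\phi_1$ be the projection of $\phi$ onto the orthogonal complement of $W,W_0,\dots,W_m$ in $X$. Then $\|\phi-\phi_1\|\lesssim|b|$. Put $g=\mathbf 1_KU^{p-1}\phi_1$ and $S=\int_KU^{p-1}\phi_1^2$. We have $\int gU=\int gZ_j=0$, so $\int g\,(\Gamma_m*g)\le e_2S$. Also $|g|_1^2\le S\int_KU^{p-1}=o(1)S$. Since $H_\nu$ is bounded on $K\times K$,
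\[
S^2=\la g,\phi_1\ra^2\le\|\phi_1\|^2\la g,(\A-\nu)^{-1}g\ra\le(e_2+o(1))\|\phi_1\|^2S .
\]
As $pe_2<1$ and $Q$ is bounded, the first part of \eqref{coer} follows. For the second part, Lemma \ref{bubble}(a) gives $Q(\phi,W_0)=O(\mu^\gamma)$ and $Q(\phi,W)=(1-p)b+O(\mu^\gamma)$, and $\frac\gamma2(p-1)=2s$.
\end{proof}

\section{The modulation procedure}

\subsection{Choice of the parameters $\mu$ and $\xi$}
For small $\eta,\delta>0$, let $\RR$ be the set of all $v=\kappa W_{\mu,\xi}+\phi$ with
\begin{equation}\label{region}
0<\mu<\delta,\quad|\xi-q|<\delta,\quad\|\phi\|<\eta\mu^{\gamma/2},\quad(\phi,W_i)=0\quad(0\le i\le m).
\end{equation}
The number $\eta$ will be fixed in this section. The number $\delta$ is chosen afterwards, so that every $o(1)$ is as small as we need.

For fixed $v$, the derivative $\partial_j$ of $(v-\kappa W,W_i)$ equals
\begin{equation}\label{matrix}
-(\partial_j(\kappa W),W_i)+(\phi,\partial_jW_i)=-\kappa(W_j,W_i)+O(\mu+\|\phi\|).
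\end{equation}
By Lemma \ref{bubble}(a), this matrix is close to a fixed invertible one. Two representations \eqref{region} of the same $v$ have bubbles that are close in $L^{p+1}$, so their parameters are close in the scale invariant sense. By the implicit function theorem, the representation is therefore unique, $\RR$ is open in $X$, and $(\mu,\xi)$ depends continuously on $v$. The conditions involve $v$ only through $\la v,\mathbf 1_K\partial_iU^p\ra$. Hence $\mu$ and $\xi$ are locally absolutely continuous along solutions.

We define the following continuous functions on $\RR$:
\[
b=(\phi,W),\qquad e=I(v)-\tfrac smA_1\xi_1^k,\qquad N=\kappa\Theta+\la\phi,\psi\ra,\qquad Y=|\Pi\phi|_2^2 .
\]
Here $b$ is the unstable mode and $e$ is the excess energy. The quantity $N$ measures the scale, and it satisfies a much better equation than $\mu$ does. By Lemma \ref{bubble}(b),
\begin{equation}\label{alpha}
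|\la\phi,\psi\ra|\lesssim\eta\theta\ \text{ always},\qquad\la\phi,\psi\ra=o(\theta)\ \text{ if }m\ge4s .
\end{equation}
So $N\asymp\theta$ when $\eta$ is small.

\begin{lemma}\label{dyn}
Let $v$ solve \eqref{eqv} and lie in $\RR$ on a time interval. Put $\DD=|v_t|_2^2+\mu^\gamma$. If $\eta$ is small, then for almost every $t$,
\begin{gather}
|\dot\mu|+|\dot\xi|\lesssim\mu^{1-s}|v_t|_2,\qquad|\dot b|\lesssim\mu^{-s}|v_t|_2,\qquad|b|\lesssim\mu^s|v_t|_2+o(\mu^{\gamma/2}),\label{d1}\\
\dot e\le-\tfrac12|v_t|_2^2+C\mu^\gamma,\label{d2}\\
\dot N=-\nu N-\theta^{-1}\big(h_0\mu^\gamma+O(\|\phi\|^2)+o(\DD)\big),\label{d3}\\
\dot Y\le-2\nu Y-c\|\phi\|^2+o(\DD).\label{d4}
\end{gather}
\end{lemma}

\begin{proof}
Put $\ell_0=\dot\mu/\mu$ and $\ell_j=\dot\xi_j/\mu$, so that $\frac d{dt}=\sum\ell_j\partial_j$ on functions of $(\mu,\xi)$. We differentiate the orthogonality conditions and use \eqref{matrix} and $|\partial_iU^p|_2\lesssim\mu^{-s}$. This gives
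\[
|\ell_j|\lesssim\mu^{-s}|v_t|_2 .
\]
Differentiating $b=\int_K(v-\kappa W)U^p$ then gives the bound on $\dot b$. By Lemma \ref{bubble}(b),(c), we have $\nu|v|_2\lesssim\mu^{\gamma/2}$. Testing \eqref{grad} with $\Phi_0$ and using \eqref{s1} and \eqref{coer}, we get
\[
2s|b|\le|\la v_t+\nu v,\Phi_0\ra|+o(\mu^{\gamma/2})\lesssim\mu^s|v_t|_2+o(\mu^{\gamma/2}).
\]
This proves \eqref{d1}.

Because $m\le2$, we have $1-s\ge\gamma/2$. Hence
\begin{equation}\label{slow}
|\dot\xi|\lesssim\mu^{\gamma/2}|v_t|_2\le\DD .
\end{equation}
Therefore $\dot e=-|v_t|_2^2+O(\mu^{\gamma/2}|v_t|_2)$, which gives \eqref{d2}.

Next, $\phi_t=v_t-\dot\kappa W-\kappa\sum\ell_jW_j$, so
\[
\dot N=\la v_t,\psi\ra+\dot\kappa\big(\Theta-\la W,\psi\ra\big)+\kappa\sum_{j=0}^m\ell_j\big(\partial_j\Theta-\la W_j,\psi\ra\big)+\la\phi,\psi_t\ra .
\]
The second term is $O(\theta\DD)=o(\DD/\theta)$ by \eqref{slow}. The third and fourth are $o(\DD/\theta)$ by Lemma \ref{bubble}(d) and \eqref{dpsi}. The first equals $-\nu\la v,\psi\ra-I'(v)W_0/\theta$, and $\la v,\psi\ra=N$ when $\nu>0$. Thus \eqref{d3} follows from \eqref{s2}.

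Finally,
\[
\tfrac12\dot Y=\la\phi_t,\Pi\phi\ra-\la\phi,\psi\ra\la\phi,\psi_t\ra=\la v_t,\Pi\phi\ra+o(\DD).
\]
Here we used $\la W_0,\Pi\phi\ra=0$, Lemma \ref{bubble}(c), \eqref{alpha} and \eqref{slow}. By \eqref{grad},
\[
\la v_t,\Pi\phi\ra=-\nu Y+\frac{2\nu\kappa}\gamma\la\Phi_0,\Pi\phi\ra-I'(v)\phi+\frac{\la\phi,\psi\ra}\theta I'(v)W_0 .
\]
The second term is $o(\mu^\gamma)$, since $\nu>0$ only if $s>\gamma/2$. By \eqref{s1}, \eqref{coer} and \eqref{d1}, we have $I'(v)\phi\ge c\|\phi\|^2-o(\DD)$. The last term is $O(\eta\|\phi\|^2)+o(\mu^\gamma)$ by \eqref{s2} and \eqref{alpha}, because $h_0=0$ when $m<4s$. This proves \eqref{d4}.
\end{proof}

\subsection{The reduced system}
We replace $\mu^\gamma$ by a comparable function $M$ of $N$.

If $m<4s$, let $M=N^2$. If $m\ge4s$, then $\Theta$ is an increasing function of $\mu$ alone, with $\partial_0\log\Theta\to s$. In this case we define $\bar\mu$ and $M$ by
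\[
q_1^{k/2}\Theta(\bar\mu)=N,\qquad M=\bar\mu^\gamma .
\]
Then $\bar\mu=(1+o(1))\mu$ by \eqref{alpha}, and $|\dot M|\lesssim M|\dot N|/N\lesssim\mu^\gamma\theta^{-2}\DD=o(\DD)$. In both cases \eqref{d3} gives
\begin{equation}\label{dM}
M\asymp\mu^\gamma,\qquad\dot M=-2\nu M+O(\|\phi\|^2)+o(\DD).
\end{equation}
Introduce the normalized quantities
\[
\sx=\frac{\|\phi\|^2}M,\quad\sy=\frac YM,\quad\sbb=\frac{b^2}M,\quad\sd=\frac{|v_t|_2^2}M,\quad\se=\frac eM-h_1 .
\]
By \eqref{s3} and \eqref{coer}, in $\RR$ we have
\begin{equation}\label{rel}
\sy+\sbb\lesssim\sx\lesssim\eta^2,\qquad\se=\frac{Q(\phi)}{2M}+o(1),\qquad c\sx-C\sbb-o(1)\le\se\le\tfrac12\sx+o(1).
\end{equation}

\begin{prop}\label{reduced}
One can fix $\eta>0$ such that the following holds for small $\delta$. Along solutions in $\RR$,
\begin{gather}
\dot\se\le-\tfrac14\sd+C,\qquad\dot\sy\le-c\sx+o(1)(1+\sd),\label{r1}\\
\frac d{dt}\log M=-2\nu+O(\sx)+o(1)(1+\sd).\label{r2}
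\end{gather}
On time intervals of length at most one, $\int\sd\,dt\le C$ and $\sup M\le C\inf M$. Moreover, there is a continuous function $L\asymp\theta^2$ on $\RR$ such that
\begin{equation}\label{lyap}
\dot L\le-\DD-|\dot\xi| .
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{r2} is \eqref{dM}. Together with \eqref{d2} and the boundedness of $e/M$, it gives the first inequality in \eqref{r1}. In $\dot\sy$ the terms $\pm2\nu\sy$ coming from \eqref{d4} and \eqref{dM} cancel, and we are left with
\[
\dot\sy\le-c\sx+C\sx\sy+o(1)(1+\sd).
\]
The term $C\sx\sy$ is absorbed when $\eta$ is small. Since $\se$ is bounded, the statements about short intervals follow by integration.

One of $\nu$ and $h_0$ is positive. So for small $\eta$, \eqref{d3} gives $\frac d{dt}N^2\le-c\mu^\gamma+o(\DD)$. Also $|e|\lesssim\mu^\gamma\lesssim N^2$. For a large constant $C_1$, \eqref{d2} then shows that
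\[
e+C_1N^2\asymp\theta^2,\qquad\frac d{dt}(e+C_1N^2)\le-\tfrac14\DD .
\]
By \eqref{slow}, a large multiple of $e+C_1N^2$ satisfies \eqref{lyap}.
\end{proof}

\section{Pointwise estimates}

In this section $v\ge0$ is a solution of \eqref{eqv} that lies in $\RR$ for $0\le t<T$, and $u=z_1^{-k/2}v$. Lemma \ref{kernels}(a) gives
\begin{equation}\label{smooth}
|e^{-\tau\A}w|_\infty\lesssim\min\big(|w|_\infty,\ \tau^{-\frac1{p-1}}|w|_{p+1},\ \tau^{-\frac m{2s}}|w|_1\big).
\end{equation}

\begin{lemma}\label{sup}
We have $|v(t)|_\infty\le C(v_0)\mu(t)^{-\gamma/2}$ on $[0,T)$. If $T<\infty$, then $\inf\mu>0$ and the solution continues beyond $T$.
\end{lemma}

\begin{proof}
Fix $t_2<T$. Choose $(z,t)\in D\times[0,t_2]$ where $M^{1/2}v$ attains at least half of its supremum, and put $\Lambda=v(z,t)$. We must bound $M(t)^{1/2}\Lambda$, and we may assume $\Lambda\ge1$. By Proposition \ref{reduced}, $v\le C\Lambda$ on $D\times[(t-1)_+,t]$.

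Let $\tau=c_1\Lambda^{1-p}$ and $t'=(t-\tau)_+$. Duhamel's formula gives
\[
\Lambda\le|e^{-(t-t')\A}v(t')|_\infty+C\tau\Lambda^p .
\]
We fix $c_1\le1$ so that the last term is at most $\Lambda/2$. If $t'=0$, then $\Lambda\lesssim|v_0|_\infty$. If $t'>0$, we apply \eqref{smooth} to $\kappa W$ and to $\phi$, and get $\Lambda\lesssim\mu(t')^{-\gamma/2}+\|\phi(t')\|\Lambda$. For small $\delta$ the last term is absorbed, so $\Lambda\lesssim M(t)^{-1/2}$. This proves the bound.

If $T<\infty$, then $\inf M>0$ by Proposition \ref{reduced}, and $v$ is bounded. So the nonlinearity in the equation for $u$ is bounded, and hence $u$ is bounded.
\end{proof}

\begin{lemma}\label{outer}
Suppose that $T=\infty$ and that $u_0\le\delta$ where $|z-q|\ge r_0/2$. If $\delta$ is small, then $u\le1$ where $z\notin K$, so $u$ solves \eqref{main}. If moreover $\mu(t)\to0$ and $\xi(t)\to\tilde q$, then $u(t)\to0$ uniformly outside every neighborhood of $\Sigma_{\tilde q}$.
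\end{lemma}

\begin{proof}
Let $\mathcal B(t_1)=\sup_{t\ge t_1}(|v|_1+|v|_p^p)$. This is small with $\delta$, and it tends to $0$ as $t_1\to\infty$ if $\mu\to0$.

\emph{A local bound for $v$.} Let $O\subset\R^m$ be open and $d(z)=\min(1,\operatorname{dist}(z,\R^m\setminus O))$. We claim that there is a constant $\varepsilon_0>0$ such that, if $\|v(t)\|_{L^{p+1}(O\cap D)}\le\varepsilon_0$ for all $t\ge t_1$, then
\begin{equation}\label{loc}
d^{m+2s}v\lesssim\sup_{O\cap D}v(t_1)+\mathcal B(t_1)\quad\text{in }D\times[t_1,\infty).
\end{equation}
Choose $(z,t)$ where $d^{m+2s}v$ attains at least half of its supremum over $D\times[t_1,t_2]$, and let $\Lambda=v(z,t)$. Then $v\le C\Lambda$ in $B=B_{d(z)/2}(z)$ during $[t_1,t_2]$. Take $\tau=c_2\min(1,\Lambda^{1-p})$ and $t'=\max(t-\tau,t_1)$. For $\zeta\notin B$ and times at most one, the kernel $P(z,\zeta)$ is $O(d(z)^{-m-2s})$. So for small $c_2$, Duhamel's formula gives
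\[
\Lambda\le\big|e^{-(t-t')\A}(\mathbf 1_Bv(t'))\big|_\infty+\tfrac14\Lambda+Cd(z)^{-m-2s}\mathcal B(t_1).
\]
If $t'=t_1$, the first term is at most $C\sup_{O\cap D}v(t_1)$. Otherwise, by \eqref{smooth}, it is at most $C\varepsilon_0\Lambda$ when $\Lambda\ge1$, and at most $C\mathcal B(t_1)$ when $\Lambda\le1$. This proves \eqref{loc}.

\emph{A local bound for $u$.} Suppose that the nonlinearity in the equation for $u$ is at most $\Lambda$ in $B_\varrho(x)\times[t-\tau,t]$. Duhamel's formula in $\Omega$ and the heat kernel bound give
\begin{equation}\label{locu}
u(x,t)\le\tau\Lambda+C_{\tau,\varrho}\,\mathcal B(t-\tau).
\end{equation}
For $t\le\tau$ they give instead $u(x,t)\le\sup_{B_\varrho(x)}u_0+\tau\Lambda+C_{\tau,\varrho}\mathcal B(0)$.

Now apply \eqref{loc} with $O=\{|z-q|>r_0/2\}$ and $t_1=0$. It gives $u\le1$ where $r_0\le|z-q|\le2r_0$. Where $|z-q|\ge2r_0$, the bound for $u$ with $\varrho=r_0$, $\Lambda=1$ and $\tau=\frac12$ gives $u\le1$.

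For the last assertion, apply \eqref{loc} with $O=\{|z-\tilde q|>\varrho\}$ and $t_1$ large. Together with the first assertion, it shows that $u$ is bounded where $|z-\tilde q|\ge2\varrho$, uniformly in time. For $|z-\tilde q|\ge3\varrho$, let $t\to\infty$ and then $\tau\to0$ in \eqref{locu}.
\end{proof}

\section{The unstable direction}

Fix a constant $c_0>0$ with $8c_0M\le(p-1)\mu^\gamma$ in $\RR$. We choose three small numbers in the order $\sigma$, $\delta$, $\delta_0$. In particular, every $o(1)$ is much smaller than $\sigma$.

\begin{prop}\label{trap}
Let $v_0\in\RR$ satisfy
\begin{equation}\label{init}
\mu(0)\le\delta_0,\qquad|\xi(0)-q|\le\delta_0,\qquad\|\phi(0)\|^2\le\sigma\mu(0)^\gamma .
\end{equation}
Then one of the following holds.
\begin{itemize}
\item[(a)] The solution of \eqref{eqv} is global, it stays in $\RR$, and $\se>-c_0\sigma$ for all $t$. As $t\to\infty$, $\mu\to0$, $L\to0$, and $\xi$ converges.
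\item[(b)] There is a first time $T_1\ge0$ with $\se\le-c_0\sigma$. The solution exists and lies in $\RR$ up to a time larger than $T_1$. Moreover $b(T_1)\ne0$, and $\se$ is strictly decreasing near $T_1$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{rel} there is a constant $c_3>0$ such that $\se\le-c_0\sigma/2$ implies $\sbb\ge c_3\sigma$. We first show that
\begin{equation}\label{fast}
\sbb\ge c_3\sigma\quad\Longrightarrow\quad\dot\se\le-\tfrac18\sd\le-1\quad\text{and}\quad|\dot\sbb|\le-C\dot\se .
\end{equation}
Indeed, if $\sbb\ge c_3\sigma$, the term $o(\mu^{\gamma/2})$ in \eqref{d1} is absorbed, and $|b|\lesssim\mu^s|v_t|_2$. So $\sd\gtrsim\sigma\mu^{-2s}$ is large, and \eqref{r1} gives the first conclusion. We also get $|b\dot b|\lesssim|v_t|_2^2$. With \eqref{r2} this gives $|\dot\sbb|\lesssim\sd$, and hence the second conclusion.

If $\se(0)\le-c_0\sigma$, then (b) holds with $T_1=0$. Otherwise let $[0,T)$ be the maximal interval on which the solution exists, lies in $\RR$ and has $\se>-c_0\sigma$. We improve the bounds \eqref{region} on this interval.

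By \eqref{lyap}, $\theta(t)\lesssim\theta(0)$ and $|\xi(t)-\xi(0)|\lesssim\theta(0)^2$. If $\delta_0$ is small, Lemma \ref{bubble}(b) gives
\begin{equation}\label{imp1}
\mu\le\delta/2,\qquad|\xi-q|\le\delta/2 .
\end{equation}

By \eqref{r1}, the function $\mathsf w=\sy+4\sigma\se$ satisfies $\dot{\mathsf w}\le-c\sx+C\sigma$. We have $-C\sigma\le\mathsf w\le C\sx+C\sigma$ and $\sx(0)\lesssim\sigma$. It follows first that $\mathsf w\lesssim\sigma$, and then that $\int\sx\,dt\lesssim\sigma$ over any interval of length at most one. Let $\tau=\sqrt\sigma$. Since $\dot\se\le C$ and $\se\le\sx+\sigma$, for $t\ge\tau$ we get
\[
\se(t)\le\frac1\tau\int_{t-\tau}^t\se+C\tau\lesssim\sqrt\sigma .
\]
For $t\le\tau$ we have $\se(t)\le\se(0)+C\tau\lesssim\sqrt\sigma$ as well.

Suppose $\sbb(t)>c_3\sigma$. Let $t'$ be the last earlier time at which $\sbb\le c_3\sigma$, or $t'=0$ if there is none. By \eqref{fast},
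\[
\sbb(t)\le\sbb(t')+C\big(\se(t')-\se(t)\big)\lesssim\sqrt\sigma .
\]
Thus $\se\lesssim\sqrt\sigma$ and $\sbb\lesssim\sqrt\sigma$ on $[0,T)$. Now \eqref{rel} gives $\sx\lesssim\sqrt\sigma$, and we fix $\sigma$ so small that
\begin{equation}\label{imp2}
\|\phi\|\le\tfrac12\eta\mu^{\gamma/2}.
\end{equation}

If $T<\infty$, then by Lemma \ref{sup}, \eqref{imp1} and \eqref{imp2} the solution continues in $\RR$ beyond $T$. So $\se(T)=-c_0\sigma$, and (b) follows from \eqref{fast}.

If $T=\infty$, then $\int_0^\infty(\mu^\gamma+|\dot\xi|)\,dt<\infty$ by \eqref{lyap}. Hence $\xi$ converges and $\liminf\mu=0$. Since $L\asymp\theta^2$ is decreasing, $L\to0$ and $\mu\to0$.
\end{proof}

\section{Shooting: Proofs of Theorems \ref{t1} and \ref{t2}}

\subsection{Choice of the initial datum}
Let $\mu_0$ be small in terms of $\delta_0$. Define $\beta_0>0$ by $q_1^kA_1\beta_0^2=\frac12\sigma\mu_0^\gamma$, and let
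\[
\mathcal C=\{(\beta,\zeta)\in\R\times\R^m:\ |\beta|\le\beta_0,\ |\zeta-q|\le\delta_0/2\}.
\]
We multiply the function $(\zeta_1/z_1)^{k/2}W_{\mu_0,\zeta}$ on $\Omega$ by an invariant cut-off that vanishes near $\partial\Omega$, and then mollify it with a radial kernel. These operations converge strongly to the identity in $H^s_0(\Omega)$, hence uniformly on compact sets. We obtain invariant functions $0\le u_\zeta\in C_c^\infty(\Omega)$, continuous in $\zeta$ with values in $C^1$, such that
\[
\|z_1^{k/2}u_\zeta-\zeta_1^{k/2}W_{\mu_0,\zeta}\|\le\mu_0^\gamma .
\]
By Lemma \ref{bubble}(a), $u_\zeta\lesssim\mu_0^{\gamma/2}$ where $|z-q|\ge r_0/2$. We consider the data
\[
u_0=(1+\beta)u_\zeta,\qquad(\beta,\zeta)\in\mathcal C .
\]

Since $(W,W_j)=o(1)$, the orthogonality conditions hold at $(\mu_0,\zeta)$ up to $o(\mu_0^{\gamma/2})$. By \eqref{matrix} they hold exactly at a point $(\mu,\xi)$ with
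\[
|\log(\mu/\mu_0)|+|\xi-\zeta|/\mu_0+\|\phi-\beta\kappa W\|=o(\mu_0^{\gamma/2}).
\]
It follows that
\begin{gather*}
b=q_1^{k/2}A_1\beta+o(\mu_0^{\gamma/2}),\qquad\|\phi\|^2=q_1^kA_1\beta^2+o(\mu_0^\gamma),\\
Q(\phi)=-(p-1)q_1^kA_1\beta^2+o(\mu_0^\gamma).
\end{gather*}
So $v_0\in\RR$ and \eqref{init} holds. Using \eqref{rel}, the choice of $c_0$ and $L\asymp\theta^2$, we find at $t=0$ that
\begin{equation}\label{faces}
\begin{aligned}
&\se<-c_0\sigma\ \text{ and }\ b\beta>0&&\text{if }|\beta|=\beta_0,\\
&|\xi-q|>L\ \text{ and }\ (\xi-q)\cdot(\zeta-q)>0&&\text{if }|\zeta-q|=\delta_0/2 .
\end{aligned}
\end{equation}

Let $T^*(\beta,\zeta)$ be the first time at which
\[
\min\big(\se+c_0\sigma,\ L-|\xi-q|\big)\le0 .
\]
Suppose that $T^*$ is finite on all of $\mathcal C$. By Proposition \ref{trap}, each solution lies in $\RR$ up to a time larger than $T^*$. The function $L-|\xi-q|$ is strictly decreasing by \eqref{lyap}, and $\se$ is strictly decreasing near $T_1$. So the minimum is negative immediately after $T^*$, and therefore $T^*$ is continuous on $\mathcal C$. Hence the map
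\[
\Psi(\beta,\zeta)=\big(b(T^*),\ \xi(T^*)-q\big)\in\R^{1+m}
\]
is continuous. It has no zero, because $b(T_1)\ne0$ and $L>0$. On $\partial\mathcal C$ we have $T^*=0$, and by \eqref{faces} the segment from $\Psi(\beta,\zeta)$ to $(\beta,\zeta-q)$ avoids the origin. So $\Psi$ has degree one with respect to $0$, a contradiction.

We fix $(\beta^*,\zeta^*)\in\mathcal C$ with $T^*=\infty$. For this datum, alternative (a) of Proposition \ref{trap} holds and $|\xi-q|<L\to0$.

\subsection{Proof of Theorem \ref{t1}}
By Lemma \ref{outer}, $u$ is a global solution of \eqref{main}, and it tends to zero uniformly away from $\Sigma_q$. Where $z\in K$,
\[
u-U=\big(\kappa z_1^{-k/2}-1\big)U+z_1^{-k/2}\big(\kappa(W-U)+\phi\big).
\]
Elsewhere $u^{p+1}\le u$, and $\int_\Omega u\lesssim|v|_1$. So $\|u-U\|_{L^{p+1}(\Omega)}$ is small whenever $\mu$ is small. This also gives $\|u\|_{L^\infty}\gtrsim\mu^{-\gamma/2}$, and Lemma \ref{sup} gives the opposite bound. Thus (i) holds. Since
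\[
\|u\|_{H^s_0}^2=|S^k|\big(\|v\|^2+\nu|v|_2^2\big)=A_1|\Sigma_q|+o(1),\qquad\int_\Omega U^{p+1}dx=A_1|\Sigma_q|+o(1),
\]
(iii) holds if $\delta$ was chosen small in terms of $\varepsilon$.

We turn to (ii). As $(\mu,\xi)\to(0,q)$, every $o(1)$ now tends to zero as $t\to\infty$. By Proposition \ref{reduced},
\[
\int_0^to(1)(1+\sd)\,dt'=o(t),\qquad\text{and hence}\qquad\int_0^t\sx\,dt'=o(t).
\]
If $m<4s$, then \eqref{r2} gives $\gamma\log\mu=-2\nu t+o(t)$. If $m\ge4s$, then \eqref{d3} and the definition of $\bar\mu$ give
\[
\frac{\theta(\bar\mu,q)^2}{\bar\mu^{\gamma+1}}\,\frac{d\bar\mu}{dt}=-\frac\gamma2A_0^2H(q,q)+O(\sx)+o(1)(1+\sd).
\]
We integrate this, using Lemma \ref{bubble}(b) and $\bar\mu=(1+o(1))\mu$. The result is (ii), with
\[
c_{m,s}=\frac{(m-4s)\gamma A_0^2}{2A_2}\quad\text{if }m>4s,\qquad c_{m,s}=\frac{\gamma A_0^2}{A_2}\quad\text{if }m=4s .
\]

Finally, let $\tilde u_0\ge0$ be invariant and close to $u_0$. Consider the data $\frac{1+\beta}{1+\beta^*}\tilde u_0$ for $|\beta|\le\beta_0$. They satisfy \eqref{init}, the first line of \eqref{faces}, and the smallness assumption of Lemma \ref{outer}. Suppose that alternative (b) of Proposition \ref{trap} held for all $\beta$. Then $b(T_1)$ would be a continuous function of $\beta$ without zeros and with opposite signs at $\pm\beta_0$, which is impossible. So (a) holds for some $\beta$. The proof of (i) applies to this solution, with $\tilde q=\lim\xi(t)$. Since $|\tilde q-q|\le\delta$ and $\beta_0$ is small, the theorem is proved.\qed

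\subsection{Proof of Theorem \ref{t2}}
Take $m=1$ if $s<\frac12$ and $m=2$ otherwise. Then $\gamma\le1$, so $H(q,q)>0$ for all $q\in D$ by Lemma \ref{kernels}(c). Let $u_j$ be given by Theorem \ref{t1} for $\varepsilon=1/j$ and for the invariant sphere $\Sigma^j$ of radius $1/(j+1)$ centered at the origin. Since $k\ge1$, we have $|\Sigma^j|\to0$, and (iii) gives the first assertion.

By (i), the measures $u_j(t)^{p+1}dx$ converge weakly to $A_1\mathcal H^k|_{\Sigma^j}$ as $t\to\infty$, where $\mathcal H^k$ is Hausdorff measure. Note that $\frac{2s(p+1)}{p-1}=m$. So for $x_j\in\Sigma^j$,
\[
\lim_{t_0\to\infty}\mathcal E(u_j;x_j,t_0,r)=A_1r^{-k}\,\mathcal H^k\big(\Sigma^j\cap B_r(x_j)\big).
\]
As $r\to0$, this tends to $A_1$ times the volume of the unit ball of $\R^k$, which does not depend on $j$.\qed

\end{document}
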